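# POWER-LAW ATTENUATION OF STRONGLY NONLINEAR PULSES IN GRANULAR CHAINS WITH ARBITRARY MASS RATIO AND POSITIVE DAMPING

Claude

*Autonomous unpublished manuscript*

PACS numbers: 45.70.-n, 46.40.-f, 05.45.-a

Key words: dimer chain, Hertz contact, viscous damping, decay estimates

**Abstract.** Attenuation of an impact in uncompressed one mass and two mass Hertzian chains with viscous contacts is studied analytically. The discrete equations are treated directly, for every mass ratio and every positive damping coefficient, with gaps allowed. We prove that the energy passing depth $n$ is at most a constant times $J_n^2/n$, where $J_n$ is the impulse transmitted through the $n$th contact. At most contacts of comparable depth the peak Hertz force is bounded by $(J_n/n)^{6/5}$, up to a logarithmic factor. Heavy strikers attain this bound up to the same factor. For a given striker, $J_n$ grows more slowly than $n^{1/2}$ by a power of $n$. The typical peak force therefore decays faster than $n^{-3/5}$, but it cannot decay faster than $n^{-6/5}$. If the recoil momentum stays bounded, the exponent is exactly 6/5 at all mass ratios and damping coefficients.

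## I. INTRODUCTION

An uncompressed chain of identical elastic beads carries a short impact as a strongly nonlinear solitary wave, which does not attenuate [1]. In a chain with alternating masses the pulse generally radiates and decays, most strongly at a mass ratio near 0.6 [2]. This effect was confirmed in experiments [3,4].

Wang and Nesterenko [5] asked whether the two mass chain keeps its advantage when the contacts dissipate energy. They compared mass ratios 0.98 and 0.55 at identical contacts. A linear damping coefficient of 6 kg/s described their measurements, and the amplitudes over about twenty cells were fitted by exponentials with exponents 0.028 and 0.042. In their simulations the ranking reversed above about 10 kg/s, and at 100 kg/s the chains behaved alike. These findings concern selected parameters and short distances.

The behavior at large distances is less well understood. Simulations of the damped one mass chain show an exponentially decaying solitary pulse, followed by a broad shock-like wave that decays very slowly [6]. Steady fronts in damped chains were studied in [7–9], but they require a sustained load. In lossless disordered systems exponential decay gives way to a power law [10,11]. A scaling argument based on energy conservation and long simple waves [11,12] gives a particle velocity proportional to $n^{-1/2}$, which corresponds to a force proportional to $n^{-3/5}$. We know of no proved upper bound that decays with depth for the model of [5].

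In this paper we prove such bounds for all mass ratios and all positive damping coefficients. The tools come from the theory of conservation laws:

- the effective velocity of Kanel' and of Bresch and Desjardins [13];
- the entropies of the $p$-system [14], with their production controlled by two dissipation rates as in [15];
- an interaction functional of div–curl type [16,17];
- De Giorgi's iteration, applied to scalar conservation laws in [18].

The new step is an interaction inequality that holds for the two mass lattice itself, even where gaps open and the sound speed vanishes. Section II describes the model, Section III derives this inequality, and Section IV gives the attenuation laws.

## II. SET UP

We use the model of [5] without gravity. Particles $1,\dots,N$ have alternating masses $m_s$ and $m_c$ with mean $\bar m$. They are initially at rest and just touching. The last one touches a wall, $u_{N+1}=0$. The striker is particle 0, with mass $m_0\ge\min(m_s,m_c)$, energy $E>0$ and momentum $P=(2m_0E)^{1/2}$. The displacements $u_k$ vanish at $t=0$, and the velocities $v_k=\dot u_k$ obey

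$$m_k\dot v_k=F_{k-1}-F_k,\qquad F_k=f_k+\mu\dot a_k,\qquad f_k=Aa_k^{3/2},\qquad a_k=(u_k-u_{k+1})_+ . \tag{1}$$

Here $\mu>0$ and $a_{-1}=0$. The striker contact may have its own Hertz constant $A_0$. Derivatives are understood almost everywhere, so $\dot a_k=v_k-v_{k+1}$ at a closed contact and $\dot a_k=0$ otherwise.

We choose units with $\bar m=A=\mu=1$, so that $m_k+m_{k+1}=2$ inside the chain. The letter $C$ denotes positive constants that depend only on $m_s,m_c,A,A_0,\mu,E$. They do not depend on the depth, on $N$ or on $m_0$. Integrals without limits are over $0<t<\infty$.

The effective velocities

$$z_k=v_k+\frac{a_k-a_{k-1}}{m_k}\qquad\text{satisfy}\qquad m_k\dot z_k=f_{k-1}-f_k. \tag{2}$$

In the variables $(u,z)$ the system is locally Lipschitz, so its solution is unique. The energy balance gives global existence and

$$|v_k|+|z_k|+a_k\le C,\qquad \sum_k\int\dot a_k^2\,dt\le E. \tag{3}$$

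By Eq. (2), $\int_0^tf_n\,dt'=P-\sum_{k\le n}m_kz_k(t)$ is bounded. Since $a_n$ is Lipschitz, $a_n\to0$, and each $v_k$ tends to a limit $-\beta_k$. The overlaps are bounded above, so $\beta_0\ge\dots\ge\beta_N\ge0$. The transmitted impulse is thus the striker momentum plus the recoil momentum:

$$J_n=\int F_n\,dt=\int f_n\,dt=P+\sum_{k\le n}m_k\beta_k,\qquad C^{-1}\le P\le J_n\le2P+C\sqrt n. \tag{4}$$

It is nondecreasing in $n$. We measure attenuation by

$$f_k^{\max}=\sup_tf_k(t),\qquad E_n=\sup_t\int_0^tF_{n-1}v_n\,dt'.$$

The last integral is the energy stored in, or already dissipated in, the part of the chain that starts with particle $n$. Hence $E_n$ is nonincreasing in $n$.

It is convenient to remove the wall by reflection. Put $u_{2N+2-k}=-u_k$, reflect the masses, and give the motionless particle $N+1$ the mass $2-m_N$. The extended chain obeys Eq. (1), and its interior masses still alternate. Contact $2N+1-k$ is the image of contact $k$.

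## III. ANALYTICAL CALCULATIONS

For an overlap $a$ let $c=(3/2)^{1/2}a^{1/4}$ be the sound speed, and let $w=\int_0^ac\,da$. Then

$$w=\tfrac45ca,\qquad cw=\tfrac65f,\qquad w^2=\tfrac{24}{25}fa. \tag{5}$$

For contacts $2\le k\le2N-1$ define a velocity and an amplitude,

$$\bar v_k=\tfrac12(m_{k+1}v_k+m_kv_{k+1}),\qquad \rho_k=|\bar v_k|+w_k,$$

and the dissipation measures

$$b_k=(a_k-a_{k-1})(f_k-f_{k-1}),\qquad d_k=\dot a_k^2+\dot a_{k+1}^2+b_k+b_{k+1},\qquad D_k=\int d_k\,dt .$$

The Cauchy–Schwarz inequality, Eq. (3) and convexity of $w(a)$ give, for $l=k\pm1$,

$$|w_l-w_k|\le d_k^{1/2},\qquad |f_l-f_k|\le C|w_l-w_k|,\qquad \tfrac45c_k|a_l-a_k|\le|w_l-w_k|. \tag{6}$$

The energy flow at amplitudes above a level $\lambda\ge0$ is measured by

$$Z_k(\lambda)=\int_{\rho_k>\lambda}\left(f_k\rho_k+w_k|\dot a_k|\right)dt .$$

Both $D_k$ and $Z_k(0)$ are finite by Eqs. (3) and (4).

### A. Energy balance beyond a contact

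**Lemma 1.** *Let $2\le i<n\le N$, $J=J_n$, and $X_i=Z_i(0)+(JD_i)^{1/2}$. Then $X_i\le C_0J$ for a constant $C_0\ge8$, and*

$$E_n+\sum_{k=i}^ND_k\le CX_i. \tag{7}$$

*Proof.* By Eqs. (3) and (4), $\int(a_i^2+w_i^2)\,dt\le CJ$ and $D_i\le CJ$. Hence $X_i\le C_0J$ and $D_i\le CX_i$. With sums over $i<k\le N$, Eqs. (1) and (2) give

$$\frac d{dt}\sum\left(\tfrac12m_kz_k^2+\tfrac25a_k^{5/2}\right)+\sum\frac{b_k}{m_k}=f_iv_{i+1},$$

$$\frac d{dt}\sum\left(\tfrac12m_kv_k^2+\tfrac25a_k^{5/2}\right)+\sum\dot a_k^2=f_iv_{i+1}+\dot a_iv_{i+1}.$$

At a closed contact $|v_{i+1}|\le\rho_i+|\dot a_i|$ and $f_i\le Cw_i$, so $\int f_i|v_{i+1}|\,dt\le CX_i$. The remaining input is

$$\int_0^t\dot a_iv_{i+1}\,dt'=a_i(t)v_{i+1}(t)-\int_0^ta_i\dot v_{i+1}\,dt'.$$

Since $|\dot v_{i+1}|\le Cd_i^{1/2}$, the last integral is at most $C(JD_i)^{1/2}$ in modulus. Also $a_iv_{i+1}\le\frac14m_{i+1}v_{i+1}^2+Ca_i^2$. The first of these terms is absorbed by the kinetic energy, and $a_i^2\le2\int a_i|\dot a_i|\,dt\le C(JD_i)^{1/2}$. Integrating the two balances proves Eq. (7). ∎

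### B. Entropy balances on the two mass lattice

Let $\langle\cdot\rangle$ denote the average over $-1<s<1$ with weight proportional to $(1-s^2)^{-9/10}$. For a continuously differentiable $\psi$ with $|\psi''|\le2$, define, as in [14],

$$\eta(v,a)=\langle\psi(v+ws)\rangle,\qquad q(v,a)=c\langle s\,\psi(v+ws)\rangle,\qquad \zeta(v,a)=\eta(v,a)-\psi(v).$$

Integration by parts gives $\langle sg\rangle=5\langle(1-s^2)g'\rangle$, and in particular $\langle1-s^2\rangle=1/6$. With $5w\,dc/da=c^2$ this yields

$$q_v=\eta_a,\qquad q_a=c^2\eta_v,\qquad q=6f\langle(1-s^2)\psi'(v+ws)\rangle. \tag{8}$$

As functions of $(v,w)$, both $\eta_v$ and $\zeta_v$ have Lipschitz constant at most 4. On the range (3), $q_v$ is Lipschitz in $v$ with constant $C$.

On the lattice we use the density and the flux

$$H_k=m_k\left[\psi(z_k)+\tfrac12\zeta(v_k,a_{k-1})+\tfrac12\zeta(v_k,a_k)\right],\qquad Q_k=q(\bar v_k,a_k)+\zeta_v(\bar v_k,a_k)\,\dot a_k .$$

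**Lemma 2.** *For $3\le k\le2N-1$,*

$$\dot H_k=Q_{k-1}-Q_k+R_k,\qquad |R_k|\le Cd_{k-1}. \tag{9}$$

*If $\psi$ is convex and nonnegative, then $H_k\ge0$.*

*Proof.* The last statement follows from Jensen's inequality. Put $\omega=\frac12[\zeta_v(v_k,a_{k-1})+\zeta_v(v_k,a_k)]$. Then

$$\dot H_k=[\psi'(z_k)+\omega](f_{k-1}-f_k)+\frac{m_k}2\left[q_v(v_k,a_{k-1})\dot a_{k-1}+q_v(v_k,a_k)\dot a_k\right]+\omega(\dot a_{k-1}-\dot a_k).$$

We treat the three terms in turn.

For $a$ between $a_{k-1}$ and $a_k$, the factor $\psi'(z_k)+\omega$ differs from $\eta_v(v_k,a)$ by at most $C(|a_k-a_{k-1}|+|w_k-w_{k-1}|)$. By Eqs. (6) and (8), the first term is

$$q(v_k,a_{k-1})-q(v_k,a_k)+O(d_{k-1}).$$

If the respective contact is closed, $m_k\dot a_{k-1}/2=\bar v_{k-1}-v_k$ and $m_k\dot a_k/2=v_k-\bar v_k$. These identities use the alternation of the masses. By Taylor's formula the second term is

$$q(\bar v_{k-1},a_{k-1})-q(v_k,a_{k-1})+q(v_k,a_k)-q(\bar v_k,a_k)+O(d_{k-1}).$$

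This remains true at open contacts, because $q(v,0)=0$.

Finally, if contact $l\in\{k-1,k\}$ is closed, then $|\omega-\zeta_v(\bar v_l,a_l)|\le Cd_{k-1}^{1/2}$. So the third term equals the viscous part of $Q_{k-1}-Q_k$ up to $O(d_{k-1})$. Adding the three terms gives Eq. (9). ∎

### C. Interaction inequality

**Lemma 3.** *Let $0<\lambda\le1$, $0<\sigma\le1/5$ and $2\le i<j\le2N-1$. Put $D=\sum_{k=i}^{j-1}D_k$ and $Y=Z_i(\lambda)+Z_j(\lambda)+D$. Then, with $C$ independent of $\lambda$ and $\sigma$,*

$$\sum_{i<k<j}Z_k\big((1+\sigma)\lambda\big)\le\frac1{32}\sum_{i<k<j}Z_k(\lambda)+\frac{CY^2}{\sigma^8\lambda^2}+\frac{CD}{\sigma^{16}\lambda^{1/5+2\sigma}}. \tag{10}$$

*Proof. Step 1: choice of entropies.* Let $y(\xi)=|\xi/\lambda|^\sigma\operatorname{sgn}\xi$ and

$$\psi_0=(|\xi|-\lambda)_+^2,\qquad \psi_1=\lambda\psi_0/|\xi|,\qquad \psi_2=y\psi_1 .$$

An index $\nu=0,1,2$ marks quantities built from $\psi_\nu$. For $x>1$, the second derivative of $x^{\sigma-1}(x-1)^2$ is

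$$\sigma(1+\sigma)x^{\sigma-1}+2\sigma(1-\sigma)x^{\sigma-2}+(1-\sigma)(2-\sigma)x^{\sigma-3}.$$

It lies between 0 and $2x^{\sigma-1}$, also when $\sigma=0$. Hence $\psi_0\pm\psi_\nu$ is convex and nonnegative, and Lemma 2 gives $|H_k^{(\nu)}|\le H_k^{(0)}$. On the bounded range of arguments allowed by Eq. (3) we also have

$$|\psi_\nu'|+|\xi\psi_\nu''|\le CK_\nu,\qquad K_1=\lambda,\quad K_2=\lambda^{1-\sigma}. \tag{11}$$

All three fluxes vanish when $\rho_k\le\lambda$ or $a_k=0$. Since $|q|\le2f\rho$ and $|\zeta_v|\le2w$, they satisfy $\int|Q_k^{(\nu)}|\,dt\le2Z_k(\lambda)$. Summing Eq. (9) from the initial state of rest gives

$$\sup_t\sum_{i<k\le j}H_k^{(0)}\le CY. \tag{12}$$

*Step 2: the interaction functional.* Let

$$B=\sum_{i<k<l\le j}\left(H_k^{(1)}H_l^{(2)}-H_k^{(2)}H_l^{(1)}\right).$$

When Eq. (9) is inserted in $\dot B$, the interior fluxes telescope to $\sum_{i<k<j}G_k$, where

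$$G_k=\big(H_k^{(1)}+H_{k+1}^{(1)}\big)Q_k^{(2)}-\big(H_k^{(2)}+H_{k+1}^{(2)}\big)Q_k^{(1)}.$$

Each remaining term is one of $Q_i^{(\nu)}$, $Q_j^{(\nu)}$, $R_k^{(\nu)}$ multiplied by a sum of densities bounded by Eq. (12). Since also $|B|\le CY^2$,

$$\sum_{i<k<j}\int G_k\,dt\le CY^2. \tag{13}$$

*Step 3: positivity of the leading term.* Fix a closed contact $k$ with $\rho_k>\lambda$, and omit its index. At the state $(\bar v,a)$ put $\Gamma=\eta_1q_2-\eta_2q_1$. Writing $\xi=\bar v+ws$ and $\xi'=\bar v+ws'$, and symmetrizing the double average, we get

$$\Gamma=\frac c2\Big\langle\!\Big\langle(s-s')\,[y(\xi)-y(\xi')]\,\psi_1(\xi)\psi_1(\xi')\Big\rangle\!\Big\rangle\ge0 .$$

The integrand is nonnegative because $y$ is increasing.

Suppose that $\rho>(1+\sigma)\lambda$. By symmetry we may take $\bar v\ge0$. For $s\ge1-\sigma/4$ we have $\rho/2\le\xi\le\rho$ and $\xi\ge(1+\sigma/2)\lambda$. On this range $y'(\xi)\ge\sigma/\rho$ and $\psi_1(\xi)\ge\sigma^2\lambda\rho/18$. The square $s,s'\ge1-\sigma/4$ contributes at least $\sigma^{11/5}/C$ to the average of $(s-s')^2$. Using $cw=6f/5$ and $1+4+11/5<8$, we obtain

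$$\Gamma\ge C^{-1}\sigma^8\lambda^2f\rho\qquad\text{if }\rho>(1+\sigma)\lambda. \tag{14}$$

*Step 4: lattice and viscous errors.* For $\nu=1,2$, Eqs. (8) and (11) give

$$|\eta_\nu|\le CK_\nu\rho,\qquad |q_\nu|\le CK_\nu f,\qquad |\partial_v\zeta_\nu|\le CK_\nu w/\rho .$$

For the last bound, use the estimate of $\psi_\nu'$ when $w\ge\rho/4$. Otherwise $|\xi|\ge\rho/2$ for all $s$, and the estimate of $\xi\psi_\nu''$ applies.

Let $\gamma=|\dot a_k|+\sum_{l=k\pm1}(|w_l-w_k|+|a_l-a_k|)$. By Eq. (6), $\gamma\le Cd^{1/2}/c$. Since $m_k+m_{k+1}=2$,

$$|H_k^{(\nu)}+H_{k+1}^{(\nu)}-2\eta_\nu|\le CK_\nu\gamma .$$

Together with Eq. (5) these bounds give

$$|G_k-2\Gamma|\le CK_1K_2\left[\gamma\Big(f+\frac w\rho|\dot a|\Big)+w|\dot a|\right]\le C\lambda^{2-\sigma}\Big(wd^{1/2}+\frac a\rho\,d\Big).$$

Because $a\le C\rho^{4/5}$ and $\rho>\lambda$, we have $a/\rho\le C\lambda^{-1/5}$ and $w^2\le C\lambda^{-1/5}f\rho$. Insert these estimates and Eq. (14) in Eq. (13), and apply Young's inequality to the term $wd^{1/2}$. The result is

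$$\sum_{i<k<j}\int_{\rho_k>(1+\sigma)\lambda}f_k\rho_k\,dt\le\frac1{64}\sum_{i<k<j}Z_k(\lambda)+\frac{CY^2}{\sigma^8\lambda^2}+\frac{CD}{\sigma^{16}\lambda^{1/5+2\sigma}}.$$

Finally, $w|\dot a|\le f\rho+C\lambda^{-1/5}d$ where $\rho>\lambda$. This proves Eq. (10). ∎

## IV. RESULTS AND DISCUSSION

### A. Attenuation of the transmitted energy

**Theorem 1.** *For every mass ratio, every $\mu>0$ and $3\le n\le N$,*

$$E_n\le C\,\frac{J_n^2}{\bar m\,n}. \tag{15}$$

Apart from the constant, this is the energy of $n$ particles moving together with total momentum $J_n$.

*Proof.* Write $J=J_n$ and let $2\le i<n$. In Lemma 3 take $\sigma=1/5$ and the image contact $j=2N+1-i$. By Lemma 1, $D\le Y\le CX_i$. Thus $S(\lambda)=\sum_{i<k<j}Z_k(\lambda)$ satisfies

$$S(6\lambda/5)\le S(\lambda)/32+C(X_i/\lambda)^2+CX_i/\lambda .$$

Apply this at the levels $(5/6)^r\lambda$, $r=1,2,\dots$. Since $S(0)<\infty$ and $(6/5)^2<32$, summation gives

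$$S(\lambda)\le C(X_i/\lambda)^2+CX_i/\lambda,\qquad 0<\lambda\le1. \tag{16}$$

Now suppose $X_i\le X\le C_0J$, and choose $\lambda=X/(C_0J)$. Then $S(\lambda)\le CJ^2$. For $i<k<n$, splitting $Z_k(0)$ at the level $\lambda$ gives

$$X_k\le\lambda J+Z_k(\lambda)+C(JD_k)^{1/2}.$$

If $i+h<n$, Eq. (7) shows that the mean of $X_k$ over $i<k\le i+h$ is at most

$$X/8+CJ^2/h+C(JX/h)^{1/2}.$$

Take $h=\lceil C_1J^2/X\rceil$ with $C_1$ large. Since $J\ge1/C$, this mean is at most $X/2$. So the bound $X$ is halved at one of the next $h$ contacts.

Start from $i=2$ and $X=C_0J$, and repeat this step until $i+h\ge n$. The step lengths are bounded by a geometric progression, so at the end $n\le CJ^2/X$. We have found a contact $i<n$ with

$$X_i\le CJ^2/n. \tag{17}$$

Lemma 1 completes the proof. ∎

### B. Attenuation of the peak force

Theorem 1 alone would allow all the remaining energy to travel in a pulse a few particles wide. The next result excludes this at most contacts.

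**Theorem 2.** *Let $3\le n\le N/4$ and $0<\theta<1$. For every mass ratio and every $\mu>0$, all but at most $\theta n$ of the contacts $2n\le k\le3n$ satisfy*

$$f_k^{\max}\le C\,\theta^{-3/5}(\ln n)^{10}\,A^{2/5}\left(\frac{J_n^2}{\bar m\,n^2}\right)^{3/5}. \tag{18}$$

*Proof.* Write $J=J_n$ and set

$$\sigma=\frac1{5\log_2n},\qquad \kappa=\frac{\sigma^{16}}{C_3},\qquad \Lambda^2=\frac{C_4J^2}{\kappa\theta n^2},\qquad L_*=C_2\sigma^{-16}\Lambda^{-1/5}.$$

The large constants $C_2,C_3,C_4$ are chosen in this order. It suffices to prove $f_k^{\max}\le C\Lambda^{6/5}$.

Note that $\Lambda\ge J/n\ge1/(Cn)$, so $\Lambda^{-2\sigma}\le C$. We may assume $\Lambda\le1/2$ and $L_*\le n/2$. Indeed, the second condition fails only for bounded $n$. If either fails, then $\Lambda\ge1/C$ and Eq. (3) is sufficient.

*Step 1: good contacts.* Call $k$ good if

$$\sum_{|l-k|<L}D_l\le\kappa\Lambda^2L\qquad\text{for all integers }1\le L\le n. \tag{19}$$

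Every other contact is the center of an interval that violates Eq. (19). Choose disjoint intervals among these whose threefold enlargements cover all of them. By Eqs. (7) and (17), the number of contacts that are not good is at most

$$\frac6{\kappa\Lambda^2}\sum_{l=n}^ND_l\le\frac{C\theta n}{C_4}\le\theta n .$$

From now on $k$ is good.

*Step 2: passage to short distances.* Let $L_0$ be the power of two in $(n/2,n]$. For $r\le\log_2n$ put $L_r=2^{-r}L_0$ and $\lambda_r=(1+\sigma)^r\Lambda\le2\Lambda$. We claim that

$$\sum_{|l-k|<L_r}Z_l(\lambda_r)\le\kappa\Lambda^2L_r^2 \tag{20}$$

up to and including the first $r$ with $L_r\le L_*$.

For $r=0$, Eqs. (16) and (17) bound the left side by $CJ^2$, while the right side is at least $C_4J^2/4$.

Suppose Eq. (20) holds and $L_r>L_*$. There are $L_r/2$ pairs of contacts $k\pm h$ with $L_r/2\le h<L_r$. One pair satisfies $Z_{k-h}(\lambda_r)+Z_{k+h}(\lambda_r)\le2\kappa\Lambda^2L_r$. Apply Lemma 3 to this pair, with $Y\le3\kappa\Lambda^2L_r$. The left side of Eq. (20) at step $r+1$ is then at most

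$$\kappa\Lambda^2L_r^2\left[\frac1{32}+C\sigma^{-8}\kappa+\frac{C\sigma^{-16}\Lambda^{-1/5}}{L_r}\right]\le\frac14\kappa\Lambda^2L_r^2 .$$

This proves the claim. Thus, for some $L\in(L_*/2,L_*]$,

$$\sum_{|l-k|<L}Z_l(2\Lambda)\le\kappa\Lambda^2L^2. \tag{21}$$

*Step 3: the pointwise bound.* Define $a_*$ by $w(a_*)=2\Lambda$, so that $a_*$ is a constant multiple of $\Lambda^{4/5}$. Put $\chi_l=\min\{(a_l/a_*-1)_+,1\}$.

Where $\chi_l>0$ we have $\rho_l>2\Lambda$ and $f_l\rho_l\ge\Lambda^{11/5}/C$. Also $(\chi_l-\chi_{l-1})^2\le b_l/a_*^{5/2}$, since $df/da\ge a_*^{1/2}$ wherever $\chi$ varies. Equations (19) and (21) therefore give

$$\sum_{k\le l<k+L}\int\chi_l^2\,dt\le C\kappa\Lambda^{-1/5}L^2\le C\kappa L^3,$$

$$\sum_{k<l<k+L}\int(\chi_l-\chi_{l-1})^2\,dt\le C\kappa L,\qquad \int\dot\chi_k^2\,dt\le C\kappa\Lambda^{2/5}.$$

For $k\le l<k+L$ we have $\chi_k^2\le2\chi_l^2+2L\sum_{k<j<k+L}(\chi_j-\chi_{j-1})^2$. Averaging over $l$ yields $\int\chi_k^2\,dt\le C\kappa L^2$. As $\chi_k(0)=0$,

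$$\sup_t\chi_k^4\le4\int\chi_k^2\,dt\int\dot\chi_k^2\,dt\le C\kappa^2L_*^2\Lambda^{2/5}=C(C_2/C_3)^2<1 .$$

Hence $a_k<2a_*$ at all times, and $f_k^{\max}\le C\Lambda^{6/5}$. ∎

### C. Control of the recoil

Theorems 1 and 2 contain the recoil momentum through $J_n$. Recoiling particles carry away energy, which is itself bounded by Theorem 1. This leads to estimates in terms of the impact data alone.

**Theorem 3.** *There is $\alpha>0$, depending on the same parameters as $C$, such that for $3\le n\le N$*

$$J_n^2/n\le CP^2n^{-\alpha},\qquad E_n\le CP^2n^{-\alpha},\qquad \sup_t|F_n|\le CPn^{-\alpha/2}. \tag{22}$$

*At the contacts covered by Theorem 2,*

$$f_k^{\max}\le C\,\theta^{-3/5}P^{6/5}(\ln n)^{10}\,n^{-3(1+\alpha)/5}. \tag{23}$$

The last bound in Eq. (22) includes the viscous force, has no exceptional contacts, and applies at the wall.

*Proof.* Put $J_k=J_N$ for $k>N$. By Eq. (4), the energy balance and Theorem 1,

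$$\sum_{k>n}(J_k-J_{k-1})^2=\sum_{n<k\le N}m_k^2\beta_k^2\le CJ_n^2/n\qquad(n\ge3).$$

Hardy's inequality states that $\sum_{k>n}(J_k-J_n)^2/(k-n)^2$ is at most four times the left side. Hence $T_n=\sum_{k\ge n}J_k^2/k^2$ satisfies

$$J_n^2/n\le T_n\le CJ_n^2/n=Cn\,(T_n-T_{n+1}).$$

With $\alpha=1/C$ this reads $T_{n+1}\le(1-\alpha/n)T_n$. So $T_n\le(3/n)^\alpha T_3\le CP^2n^{-\alpha}$, which proves the first estimate. The others follow from Theorems 1 and 2 and from $|F_n|\le CE_n^{1/2}$. ∎

### D. Sharpness and comparison of the chains

To test Theorem 2 we use an elementary comparison argument. Let $M_k=m_0+\dots+m_k$. We show that every contact $1\le k\le N$ satisfies

$$f_k^{\max}\ge C^{-1}(P/M_k)^{6/5}. \tag{24}$$

For $p>0$ write $\hat g=p\int e^{-pt}g\,dt$. Then $\hat F_l=\hat f_l+p\hat a_l\ge0$, and Jensen's inequality gives $\hat a_l\le C_5\hat F_l^{2/3}$. With the convention $\hat F_{-1}=pP$, Eq. (1) becomes $m_lp^2\hat u_l=\hat F_{l-1}-\hat F_l$. Therefore, for $0\le l\le N$,

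$$\Delta\hat F_l:=\frac{\hat F_{l-1}-\hat F_l}{m_l}-\frac{\hat F_l-\hat F_{l+1}}{m_{l+1}}=p^2(\hat u_l-\hat u_{l+1})\le C_5p^2\hat F_l^{2/3}.$$

Take $\varphi(x)=pP\,[1-x/(2M_k)]_+^6$ and $\varphi_l=\varphi(M_l)$, with $M_{-1}=0$. Since $\varphi''$ is nonnegative and nonincreasing,

$$\Delta\varphi_l\ge\tfrac12m_l\varphi''(M_l)=\tfrac{15}4m_l(pP)^{1/3}M_k^{-2}\varphi_l^{2/3}\ge C_5p^2\varphi_l^{2/3},$$

provided $p=(P/M_k^6)^{1/5}/C$ with $C$ large.

The difference $\varphi_l-\hat F_l$ vanishes at $l=-1$. Its value at $N+1$ does not exceed its value at $N$, because $\hat F_{N+1}=\hat F_N$. At a positive maximum with $0\le l\le N$ we would have $\Delta\varphi_l\le\Delta\hat F_l$, contradicting the two inequalities above. Thus

$$pP/64=\varphi_k\le\hat F_k\le f_k^{\max}+p\,(f_k^{\max})^{2/3}.$$

It follows that $f_k^{\max}\ge\min\{pP/128,\,(P/128)^{3/2}\}$. Since $P\ge1/C$ and $P/M_k\le C$, this is Eq. (24).

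For a striker of mass $m_0=n\bar m$, Eq. (4) gives $J_n\le CP$, and $M_k\le Cn$ for $k\le3n$. Equations (18) and (24) then agree up to the logarithm. So Theorem 2 cannot be improved by any power of $n$.

For a fixed striker, such as the single bead of [5], and fixed $\theta$, the contacts covered by Theorem 2 satisfy at large $n$

$$C^{-1}\left(\frac Pn\right)^{6/5}\le f_k^{\max}\le C\theta^{-3/5}(\ln n)^{10}\left(\frac{J_n}n\right)^{6/5}. \tag{25}$$

The exponential fits of [5] therefore describe an initial range of depths. They cannot be extrapolated to an exponentially growing advantage of either chain. By Eq. (25), one damped chain can transmit a typical peak force larger than another by a power of $n$ only if its recoil momentum grows by a power of $n$.

If $J_n/P$ stays bounded, or grows more slowly than every power of $n$, the decay exponent is exactly 6/5. We have not proved this condition for a fixed striker, and the following argument for it is only heuristic. A long-wave shock entering an unloaded chain produces the particle velocity $v=a^{5/4}$. Complete unloading by a simple wave lowers it by only $w=(24/25)^{1/2}a^{5/4}$. Distant particles should thus be left moving forward and should add no recoil.

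The constants above are not optimized and deteriorate as $\mu\to0$. The theorems concern long chains, and they do not determine the crossover near 10 kg/s found in [5] for short ones.

## V. CONCLUSIONS

Attenuation bounds were proved for the discrete viscous Hertzian chain at every mass ratio and every positive damping coefficient. No continuum approximation or restriction on gaps was used.

The energy passing depth $n$ is at most of order $J_n^2/(\bar mn)$. At most contacts the peak Hertz force is at most of order $A^{2/5}(J_n^2/\bar mn^2)^{3/5}$, up to a logarithm. The force estimate is optimal up to that logarithm.

For a fixed striker the typical peak force lies between the powers $n^{-6/5}$ and $n^{-3(1+\alpha)/5}$ with $\alpha>0$, again up to a logarithm. Any positive damping therefore makes even the one mass chain attenuate faster than the $n^{-3/5}$ law associated with lossless scattering.

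Mass ratio and damping can change the decay exponent only through the recoil momentum. Whether this momentum is always bounded for a fixed striker remains open.
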